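# A short proof of the small index property for ab initio Hrushovski structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghadernezhad proved that the automorphism group of the generic graph for the predimension $\delta(A)=m|A|-|R(A)|$ has the small index property. We give a short proof. If a subgroup $H$ is not open, a back-and-forth construction produces two orientations of the graph and a sequence of elements $y_nx_n^{-1}\notin H$, where $x_n\to1$ preserves the first orientation and $y_n\to1$ preserves the second. The two oriented graphs have ample generics for an elementary reason, so $H$ cannot have small index. The same argument gives automatic continuity, and it covers arbitrary real coefficients and the $\omega$-categorical Hrushovski constructions with free amalgamation.

## 1. Introduction

Fix an integer $m\ge2$. For a finite graph $A$ with edge set $R(A)$, put
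$$\delta(A)=m|A|-|R(A)|.$$
Subsets always carry the induced structure. A finite subset $A$ of a graph $B$ is *strong*, written $A\le B$, if $\delta(X)\ge\delta(A)$ for all finite $X$ with $A\subseteq X\subseteq B$. Let $\mathcal K_0$ be the class of finite graphs $B$ with $\emptyset\le B$.

The *ab initio generic graph* $M$ (see [H], [W]) is the countable graph, unique up to isomorphism, whose finite subgraphs lie in $\mathcal K_0$ and which has the following two properties.

- **(M1)** Every finite subset of $M$ lies in a finite strong subset of $M$.
- **(M2)** If $A\le M$ and $A\le B\in\mathcal K_0$, then $B$ embeds in $M$ over $A$ with strong image.

Let $G=\operatorname{Aut}(M)$, with the topology of pointwise convergence.

**Theorem 1** (Ghadernezhad [G, Theorem D]). *Every subgroup of $G$ of index less than $2^{\aleph_0}$ is open, that is, contains the pointwise stabiliser of a finite set.*

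### Previous work

The usual proof of a small index property is due to Hodges, Hodkinson, Lascar and Shelah [HHLS]. It begins by extending partial automorphisms of a finite structure to automorphisms of a larger finite structure. That extension property fails for $(\mathcal K_0,\le)$; see [G].

The proof in [G], the only earlier proof of Theorem 1 that I know, has three parts.

1. Adapting Lascar [La], it shows that a subgroup of small index contains the pointwise stabiliser of the geometric closure of a finite set. This uses a geometric basis $B$, a coherent lifting of $\operatorname{Sym}(B)$ to $G$, the Dixon–Neumann–Thomas theorem, stationary independence over infinite sets, and ample generics for an auxiliary Polish group.
2. It shows that automorphisms of these geometric closures extend to $M$.
3. It proves the extension property for extensions of relative predimension zero, and deduces the small index property for the geometric closures.

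In a related direction, a preprint of Lupini [Lu] establishes the small index property for the random poset. I know that work only through [XY] and do not use it.

### What is new

The proof below uses none of these three parts. It replaces them by one factorisation result, Proposition 6, whose proof involves only finite graphs. That proposition and its one-step version, Lemma 5, are the new ingredients. The proof of Theorem 1 is complete at the end of Section 4. Section 5 shows that the same proof gives a more general theorem, answering questions in [G] and [EGT].

The preparatory material in Sections 2 and 3 is essentially known, but is proved in full. The description of $\le$ by orientations comes from Evans [E]; see also [EHN1]. The extension property for oriented graphs is due to Evans, Hubička and Nešetřil [EHN2], and our proof is a stripped-down form of theirs. The passage from it to ample generics is the argument of [HHLS].

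Besides Hall's marriage theorem, we quote one general theorem, whose small index part is also used in [G]. A Polish group $K$ has *ample generics* if, for each $n$, its action on $K^n$ by simultaneous conjugation has a comeagre orbit.

**Theorem KR** (Kechris and Rosendal [KR, Theorems 1.6 and 1.10]). *Let $K$ be a Polish group with ample generics. Then every subgroup of $K$ of index less than $2^{\aleph_0}$ is open, and every homomorphism from $K$ to a separable topological group is continuous.*

## 2. Orientations

In this paper a *digraph* is a graph with a direction on each edge such that **every vertex has out-degree at most $m$**. An *orientation* of a graph is a choice of directions making it a digraph.

A subset $A$ of a digraph $B$ is *closed*, written $A\sqsubseteq B$, if no arrow leaves $A$. This relation is transitive. A *closed embedding* is an isomorphism onto a closed subset. A *partial automorphism* of a digraph is an isomorphism between two finite closed subsets. If $A\sqsubseteq B$, every partial automorphism of $A$ is also one of $B$.

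If two graphs or digraphs $B,C$ agree on $A=B\cap C$, their *free amalgam* $B\otimes_AC$ is their union, with no further edges. If $B,C$ are digraphs and $A$ is closed in both, then no vertex gains an out-neighbour. So $B\otimes_AC$ is a digraph in which $B$ and $C$ are closed.

**Lemma 2.**

(a) *If $B$ is a finite digraph and $A\sqsubseteq B$, then the underlying graphs satisfy $B\in\mathcal K_0$ and $A\le B$.*

(b) *If $A\le B$ are finite graphs, then every orientation of $A$ extends to an orientation of $B$ in which $A$ is closed.*

*Proof.* (a) Let $A\subseteq X\subseteq B$. Every edge of $X$ not inside $A$ has its tail in $X\setminus A$. There are therefore at most $m|X\setminus A|$ such edges, so $\delta(X)\ge\delta(A)$. Taking $A=\emptyset$ gives $B\in\mathcal K_0$.

(b) For each edge not inside $A$ we must choose a tail among its endpoints outside $A$, using each vertex at most $m$ times. Let $Z$ be a set of such edges, and let $Y$ be the set of their endpoints outside $A$. Since $A\le B$,
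$$|Z|\le |R(A\cup Y)|-|R(A)|\le m|Y|.$$
Now apply Hall's theorem, with $m$ copies of each vertex. ∎

We will use two standard properties of graphs in $\mathcal K_0$.

- **(T)** If $A\le B\le C$, then $A\le C$.
- **(F)** If $A\le B$, $A\le C$ and $B\cap C=A$, then $B\otimes_AC\in\mathcal K_0$, and $B$ and $C$ are strong in it.

Both follow from Lemma 2: orient $A$, then $B$, then $C$ by (b), and apply (a). Property (T) also holds for $C=M$, since it holds for every finite $C$ between $B$ and $M$.

**Lemma 3.** *Every finite digraph $A$ is closed in a finite digraph $B$ such that every partial automorphism of $A$ extends to an automorphism of $B$.*

*Proof.* For a vertex $c$ of a digraph $C$, let $C_c$ be the smallest closed subdigraph containing $c$. Let $B$ be the finite set of all pairs $(C,c)$, where $C$ is any digraph whose vertex set is a subset of that of $A$, and $C=C_c$. Put
$$(C,c)\to(C_d,d)\qquad\text{whenever }c\to d\text{ in }C.$$
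The out-degree of $(C,c)$ equals that of $c$ in $C$. A loop or a pair of opposite arrows at $(C,c)$ would give one at $c$ in $C$. So $B$ is a digraph.

The map $\iota(a)=(A_a,a)$ is injective, and it sends the out-neighbours of $a$ onto those of $\iota(a)$. It is therefore a closed embedding of $A$ in $B$.

Every permutation $\sigma$ of the vertex set of $A$ induces an automorphism of $B$ by relabelling: $(C,c)\mapsto(\sigma C,\sigma c)$. Given a partial automorphism $p$ of $A$, choose any permutation $\sigma\supseteq p$. For $a\in\operatorname{dom}p$, the map $p$ carries $A_a$ isomorphically onto $A_{pa}$. Hence $\sigma\iota(a)=\iota(pa)$. Identify $A$ with $\iota A$. ∎

## 3. Rich digraphs

Call a countable digraph $N$ *rich* if

- every finite subset of $N$ lies in a finite closed subset, and
- whenever $A\sqsubseteq N$ is finite and $B\sqsupseteq A$ is a finite digraph, there is a closed embedding of $B$ in $N$ over $A$.

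By back and forth, a rich digraph is *homogeneous*: every partial automorphism extends to an automorphism.

**Proposition 4.** *If $N$ is rich, then the Polish group $K=\operatorname{Aut}(N)$ has ample generics.*

*Proof.* Fix $n$, and consider the following conditions on $\bar g\in K^n$.

1. For each finite $F\subseteq N$: some finite closed $\bar g$-invariant set contains $F$.
2. For each finite $A\sqsubseteq N$, each finite digraph $B\sqsupseteq A$, and each $\bar f\in\operatorname{Aut}(B)^n$ leaving $A$ invariant: if $\bar g$ and $\bar f$ agree on $A$, then there is a closed embedding $e:B\to N$ over $A$ with $g_ie=ef_i$ for all $i$.

Any two tuples $\bar g,\bar g'$ satisfying all these conditions are conjugate. To see this, consider the isomorphisms $\varphi$ from a finite closed $\bar g$-invariant set onto a finite closed $\bar g'$-invariant set such that $\varphi g_i=g_i'\varphi$ for all $i$. The empty map is one. By (1) for $\bar g$ and (2) for $\bar g'$, any such map extends to another whose domain contains a given vertex. The same holds for ranges by symmetry, so back and forth applies.

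Up to isomorphism of $(B,\bar f)$ over $A$ there are countably many conditions, and each defines an open subset of $K^n$. It remains to show that each of these sets is dense.

Let $W\subseteq K^n$ be open, let $\bar g\in W$, and let $F\subseteq N$ be finite. Choose a finite closed $X$ such that every tuple agreeing with $\bar g$ on $X$ lies in $W$. Apply Lemma 3 to a finite closed set containing $F$, $X$ and all $g_iX$, and embed the result in $N$ by richness. We obtain a finite $C\sqsubseteq N$ containing $F$, and automorphisms $h_i$ of $C$ extending $g_i|_X$. By homogeneity $\bar h$ has extensions in $K^n$, and all of them lie in $W$. This proves density for (1).

For (2), take $F=A$. If $\bar h$ and $\bar f$ disagree on $A$, every extension of $\bar h$ satisfies the condition vacuously. Otherwise, rename vertices of $B$ so that $B\cap C=A$. The maps $h_i\cup f_i$ are then automorphisms of $C\otimes_AB$. Embed this digraph as a closed subset of $N$ over $C$, and extend these automorphisms by homogeneity. The resulting tuple lies in $W$ and satisfies the condition. ∎

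## 4. Factoring through two orientations

A *chart* is a finite strong subset of $M$ together with an orientation of it. Different charts need not agree where they overlap. A chart $A'$ *enlarges* a chart $A$ if $A\sqsubseteq A'$. There are two ways to enlarge a chart $A$.

- **(C1)** If $A\subseteq D\le M$, then $A$ has an enlargement with vertex set $D$, by Lemma 2(b).
- **(C2)** Every finite digraph $B\sqsupseteq A$ is isomorphic over $A$ to an enlargement of $A$, by Lemma 2(a) and (M2).

The next lemma is the main point. If we extend a map by placing its new image in free position, we can keep it compatible with two unrelated orientations at once.

**Lemma 5.** *Let $A,B$ be charts and let $g,h\in G$. Let $p$ be a partial automorphism of $A$ such that $q=gph^{-1}$ is a partial automorphism of $B$. Then for every finite $F\subseteq M$ there are enlargements $A',B'$ of $A,B$ and a partial automorphism $p'\supseteq p$ of $A'$ such that $F\subseteq\operatorname{dom}p'$ and $gp'h^{-1}$ is a partial automorphism of $B'$.*

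*Proof.* Choose $D\le M$ containing $F\cup A\cup h^{-1}B$. By (C1) we may assume that $A$ has vertex set $D$ and $B$ has vertex set $hD$.

For the moment, ignore the orientations. Put $C=\operatorname{ran}p$, so that $C\subseteq A\cap g^{-1}B$. By Lemma 2(a) and (T), both $\operatorname{dom}p$ and $C$ are strong in $M$. Choose $E\le M$ containing $A\cup g^{-1}B$. Freely amalgamate $E$ with a new copy of $D$, identifying $\operatorname{dom}p$ with $C$ by means of $p$. By (F) and (M2), this gives a graph embedding $p':D\to M$ extending $p$, whose image $D^*$ satisfies
$$E\cup D^*=E\otimes_CD^*\le M.$$

The same then holds with $E$ replaced by any $X\le M$ with $C\subseteq X\subseteq E$:
$$X\cup D^*=X\otimes_CD^*\le M.\tag{$*$}$$
Indeed, the equality is clear, and it gives $X\le X\cup D^*$ by (F). Since $E\cup D^*=E\otimes_X(X\cup D^*)$, a second use of (F) gives $X\cup D^*\le E\cup D^*\le M$.

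Put $q'=gp'h^{-1}$. This map extends $q$, and has domain $B$ and image $gD^*$. Use $(*)$ with $X=A$. Use it again with $X=g^{-1}B$, and apply $g$. We get
$$A\cup p'A=A\otimes_{\operatorname{ran}p}p'A\le M,\qquad B\cup q'B=B\otimes_{\operatorname{ran}q}q'B\le M.$$

Now orient $p'A$ by transporting the orientation of $A$ along $p'$. Because $p$ is a partial automorphism of $A$, the digraphs $A$ and $p'A$ agree on their intersection $\operatorname{ran}p$, and this set is closed in both. So $A'=A\cup p'A$ is a chart in which $A$ and $p'A$ are closed, and $p'$ is a partial automorphism of it. In the same way, transporting the orientation of $B$ along $q'$ makes $B'=B\cup q'B$ an enlargement of $B$ with partial automorphism $q'$. ∎

If $N$ is an orientation of $M$, then $\operatorname{Aut}(N)$ is a closed subgroup of $G$.

**Proposition 6.** *Let $S\subseteq G$ have the identity in its closure. Then there are rich orientations $N_1,N_2$ of $M$ and sequences $x_n\in\operatorname{Aut}(N_1)$ and $y_n\in\operatorname{Aut}(N_2)$ such that*
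$$x_n\to1,\qquad y_n\to1,\qquad y_nx_n^{-1}\in S\ \text{ for all }n.$$

*Proof.* Let $F_1\subseteq F_2\subseteq\cdots$ be finite sets with union $M$. We start with two empty charts $A,B$ and enlarge them in stages. After stage $n$ we will also have elements $g_1,\dots,g_n\in S$ and finite maps $p_1,\dots,p_n$ such that

> each $p_i$ is a partial automorphism of $A$, and each $g_ip_i$ is a partial automorphism of $B$.

Enlarging either chart preserves this property. Stage $n$ has three steps.

1. By (M1) and (C1), enlarge $A$ and $B$ so that they have the same vertex set $D\supseteq F_n$. Choose $g_n\in S$ fixing $D$ pointwise, and put $p_n=\mathrm{id}_D$. Then $g_np_n=\mathrm{id}_D$ as well.

2. For each $i\le n$, apply Lemma 5 to $p_i$ with $(g,h)=(g_i,1)$, and then to $p_i^{-1}$ with $(g,h)=(1,g_i)$. Taking $F=F_n$ both times, we extend $p_i$ so that its domain and range contain $F_n$.

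3. For each $X\sqsubseteq A$ there are, up to isomorphism over $X$, only finitely many digraphs $Y\sqsupseteq X$ with at most $n$ vertices. For all such $X$ and $Y$, freely amalgamate a copy of $Y$ to $A$ over $X$. By (C2), realise the result as an enlargement of $A$. Do the same for $B$.

Let $N_1$ be the union of the successive charts $A$, and $N_2$ the union of the successive charts $B$. Each chart is closed in the corresponding union. By step 1, $N_1$ and $N_2$ are orientations of $M$, and by step 3 they are rich.

Let $x_i$ be the union of the successive maps $p_i$, and put $y_i=g_ix_i$. By step 2 these are permutations of $M$. By the displayed property, $x_i\in\operatorname{Aut}(N_1)$ and $y_i\in\operatorname{Aut}(N_2)$. Finally, $x_n$ and $y_n$ fix $F_n$ pointwise, and $y_nx_n^{-1}=g_n\in S$. ∎

**Proof of Theorem 1.** Let $H$ be a subgroup of $G$ of index less than $2^{\aleph_0}$, and suppose that $H$ is not open. Then $S=G\setminus H$ has the identity in its closure. Take $N_1,N_2,x_n,y_n$ as in Proposition 6.

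For $j=1,2$, the subgroup $H\cap\operatorname{Aut}(N_j)$ has index less than $2^{\aleph_0}$ in $\operatorname{Aut}(N_j)$. It is therefore open there, by Proposition 4 and Theorem KR. So $x_n,y_n\in H$ for all large $n$, which contradicts $y_nx_n^{-1}\notin H$. ∎

## 5. What else the argument gives

This section is not needed for Theorem 1.

Let $\mathcal K$ be a class of finite structures in a finite relational language, closed under isomorphism and substructures. Let $\le$ be a reflexive, isomorphism-invariant relation on $\mathcal K$, contained in the substructure relation. Assume that

- $\emptyset\le A$ for all $A\in\mathcal K$;
- if $A\le C$ and $A\subseteq B\subseteq C$, then $A\le B$;
- (T) and (F) hold with $\mathcal K$ in place of $\mathcal K_0$.

The *generic structure* of $(\mathcal K,\le)$ is the countable structure $M$ whose finite substructures lie in $\mathcal K$ and which satisfies (M1) and (M2) for $\mathcal K$. Here $A\le M$ means that $A\le X$ for every finite $X$ with $A\subseteq X\subseteq M$.

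**Theorem 7.** *For every such $M$, each subgroup of $\operatorname{Aut}(M)$ of index less than $2^{\aleph_0}$ is open, and each homomorphism from $\operatorname{Aut}(M)$ to a separable topological group is continuous.*

*Proof.* We need a substitute for orientations. Given a reflexive transitive relation $\to$ on a structure $A$, put
$$A_a=\{b:a\to b\},\qquad A_a^-=\{b\in A_a:b\not\to a\}.$$
Call $\to$ a *layering* if

- **(L1)** every tuple in a relation of $A$ lies in $A_a$ for one of its own entries $a$;
- **(L2)** $A_a\in\mathcal K$ and $A_a^-\le A_a$ for every $a\in A$.

Define closed sets as before. Closed subsets of layered structures are layered, and so are free amalgams over a common closed subset, because neither operation changes any $A_a$. There are finitely many layered structures on a given finite set. We check Lemmas 2 and 3 with layerings in place of orientations.

*Lemma 2(a).* Use induction on $|B|$. It suffices to treat $A\ne B$, since for nonempty $B$ the case $A=\emptyset$ gives $B\in\mathcal K$. Choose $b\in B\setminus A$ with $B_b$ maximal under inclusion, and put $B'=B\setminus(B_b\setminus B_b^-)$. Any $c$ with $c\to b$ lies outside $A$, so $B_c=B_b$ by maximality. Hence $B'$ is closed and contains $A$. By induction, the closed sets $A$ and $B_b^-=B_b\cap B'$ are strong in $B'$. By (L1),
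$$B=B'\otimes_{B_b^-}B_b.$$
Now (L2) and (F) give $B\in\mathcal K$ and $B'\le B$, and (T) gives $A\le B$.

*Lemma 2(b).* Add the arrows $b\to c$ for all $b\in B\setminus A$ and $c\in B$. Then (L1) holds, and for each such $b$ we have $B_b^-=A\le B=B_b$.

*Lemma 3.* Define the set $B$ of pairs and its arrows as before, with $C$ ranging over layered structures on subsets of $A$. For each relation symbol $P$, declare
$$P\big((C_{d_1},d_1),\dots,(C_{d_r},d_r)\big)$$
to hold whenever $(C,c)\in B$, $P(d_1,\dots,d_r)$ holds in $C$, and $c$ is one of the $d_j$.

For any layered $C$ on a subset of $A$, the map $\iota_C(d)=(C_d,d)$ is a closed embedding in $B$. Arrows are handled as before. By definition, $P(\iota_C\bar d)$ holds exactly when $P(\bar d)$ holds in some $C_{d_j}$. By (L1), this happens exactly when $P(\bar d)$ holds in $C$. In particular $B_{(C,c)}\cong C$ for each $(C,c)\in B$, so $\to$ is reflexive and transitive on $B$ and (L2) holds. Condition (L1) holds by construction. The relabelling argument is unchanged.

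Sections 3 and 4 use no other properties of digraphs, so they apply word for word. This proves the first assertion.

For the second, let $\pi$ be a discontinuous homomorphism from $\operatorname{Aut}(M)$ to a separable group. For some identity neighbourhood $V$ in that group, the set $S=\{g:\pi(g)\notin V\}$ has the identity in its closure. Apply Proposition 6 to $S$. By Proposition 4 and Theorem KR, $\pi$ is continuous on each $\operatorname{Aut}(N_j)$. So $\pi(y_nx_n^{-1})\to1$, which contradicts $y_nx_n^{-1}\in S$. ∎

Theorem 7 applies to the ab initio graphs and hypergraphs with predimension $|A|-\alpha|R(A)|$, for any real $\alpha>0$ (see [W]). This answers the questions about rational and irrational coefficients in [G, Section 5]. It also applies to the $\omega$-categorical Hrushovski structures $M_f$ whenever the control function $f$ gives free amalgamation, with $\le$ defined by strict inequalities. The small index question for these was raised in [EGT]. The theorem does not cover the collapsed constructions, where (F) fails.
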